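# An elementary proof of the resolvent dichotomy on warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson proved that on an asymptotically Euclidean warped product the cutoff resolvent is either $O(\lambda^\varepsilon)$ for every $\varepsilon>0$, or grows faster than any polynomial along a sequence. He assumed that the metric is 0-Gevrey and that the trapped set has finitely many components. We prove the theorem without either assumption. The upper bound follows from Taylor's formula and three first-order differential inequalities. The proof uses no microlocal analysis and does not classify critical points.

## 1. The result

Let $(\Omega,G)$ be a closed Riemannian manifold of dimension $n-1\ge1$, and let
$$X=I\times\Omega,\qquad g=dx^2+A(x)^2G,\qquad 0<A\in C^\infty(I).$$
Either $I=\mathbb R$ (two ends), or $I=(0,\infty)$ and $A(x)=x$ near $0$ (one end). In the second case we use the Friedrichs Laplacian. When $\Omega$ is the unit sphere, this is the usual Laplacian on $X$ with its pole added. Our only hypothesis is
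$$A(x)\ge c|x|,\qquad |x^jA^{(j)}(x)|\le C_jA(x)\qquad(x\in I,\ j\ge1),\tag{H}$$
with $c>0$. This holds automatically for bounded $x$. It holds at infinity if the ends are short-range perturbations of $dx^2+x^2G$, as in [Ch].

Say that $X$ has a **well** if there are $y_1<y_2<y_3$ in $I$ with $A(y_2)>\max\{A(y_1),A(y_3)\}$. Write $R(\lambda)=(-\Delta-(\lambda+i0)^2)^{-1}$ for $\lambda>0$. The other signs of $\lambda$ and $i0$ give $R(\lambda)$ or its complex conjugate, so they need no separate treatment.

**Theorem 1.** *Assume* (H).

1. *If $X$ has no well, then for every $\varphi\in C_c^\infty(X)$ and $\varepsilon>0$ there is $C$ such that*
$$\|\varphi R(\lambda)\varphi\|_{L^2\to L^2}\le C\lambda^\varepsilon\qquad(\lambda\ge1).$$
*With one end, the support of $\varphi$ may contain the pole.*

2. *If $X$ has a well, then there are $\varphi\in C_c^\infty(X)$, $c>0$ and $\lambda_j\to\infty$ such that*
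$$\|\varphi R(\lambda_j)\varphi\|_{L^2\to L^2}\ge e^{c\lambda_j}.$$

### Previous work

Theorem 1 contains Christianson's dichotomy [Ch, Theorem 1]. His proof is the only one I know of. It sorts the critical sets of $A^{-2}$ into seven types, obtains a microlocal estimate for each, and glues these by propagation of singularities. The finitely degenerate types rest on the sharp estimates of Christianson–Wunsch [CW] and Christianson–Metcalfe [CMe]. The four infinitely degenerate types use a two-parameter pseudodifferential calculus, a frequency-dependent perturbation of the potential, and the 0-Gevrey hypothesis. Local smoothing for certain surfaces with infinitely many trapped components was proved in [CMu].

ODE methods have been used for related problems. Booth, Christianson, Metcalfe and Perry [BCMP] use WKB-inspired energies for the finitely degenerate model of [CW]. One-dimensional energy arguments give resolvent bounds in [CD, DS], and WKB asymptotics give bounds for radial potentials in [DJ, DGS].

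### What is new

The main contribution is the short proof of part 1 in Section 3. It rests on two observations.

* We do not conjugate away the volume density. Conjugation creates a lower-order potential with no monotonicity. Without it, the radial equation has an exactly monotone energy in the classically allowed region.
* For a smooth, positive, increasing function, interpolation bounds the first two derivatives by the function itself, with an arbitrarily small power loss. This replaces the Gevrey hypothesis.

As a result the Gevrey and finiteness hypotheses disappear. For example, $A'$ may vanish on a Cantor set. Section 5 shows that the same argument gives the analytic improvement [Ch, Corollary 1.2].

The individual tools are classical: Landau–Kolmogorov interpolation, the Liouville–Green transformation [Ol, Ch. 6], an energy of Sonin–Pólya type [Sz, §7.31], and the proof of Hardy's inequality by completing a square. Part 2 is a standard quasimode argument using Agmon's identity [Ag], included for completeness.

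## 2. The radial equation

Put $w=A^{n-1}$. On an eigenspace of $-\Delta_\Omega$ with eigenvalue $\mu^2$, where $\mu\ge0$, the operator $-\Delta$ acts as
$$P_\mu=-w^{-1}\partial_x w\partial_x+\mu^2A^{-2}\quad\text{on }L^2(I,w\,dx).$$
The equation $(P_\mu-\lambda^2)u=f$ reads
$$(wu')'+wqu=-wf,\qquad q=\lambda^2-\mu^2A^{-2}.\tag{1}$$
By (H) and the chain rule,
$$|x^j(A^s)^{(j)}|\le C_{j,s}A^s\qquad(s\in\mathbb R,\ j\ge 1).\tag{2}$$

We recall the usual description of the outgoing resolvent. When $f=0$, the function $\sqrt w\,u$ solves a Schrödinger equation whose potential is $O(x^{-2})$ at infinity. A potential integrable at infinity has Jost solutions, continuous in $\lambda\ne0$ in the closed upper half-plane [RS, §XI.8]. So each infinite end has a homogeneous solution $u_\pm$ with
$$\sqrt w\,(u_\pm,u_\pm')=e^{i\lambda|x|}\big((1,\pm i\lambda)+o(1)\big),\qquad x\to\pm\infty.\tag{3}$$
No uniformity in $\lambda$ or $\mu$ is needed here.

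With one end, let $u_-$ instead be the Friedrichs solution. Near $0$ it equals $x^{1-n/2}J_\nu(\lambda x)$, where $\nu=\sqrt{\mu^2+(n/2-1)^2}$. It is real, it is bounded near $0$, and $wu_-'\to0$ there.

For a homogeneous solution the flux $w\operatorname{Im}(\bar uu')$ is constant. It equals $\lambda$ for $u_+$, and $-\lambda$ or $0$ for $u_-$. Hence $u_+$ and $u_-$ are independent, and $R_\mu=(P_\mu-(\lambda+i0)^2)^{-1}$ is given by the Green function built from them. Thus for $f\in C_c^\infty(I)$, the function $u=R_\mu f$ is the unique solution of (1) that equals $c_+u_+$ near the right end of $I$ and $c_-u_-$ near the left end, for some constants $c_\pm$.

Integrating $(w\operatorname{Im}\bar uu')'=-w\operatorname{Im}f\bar u$ over $I$ gives, for each infinite end,
$$\lambda|c_\pm|^2\le\int_I|f||u|\,w\,dx.\tag{4}$$

In the setting of [Ch], projecting onto the eigenspaces of $\Omega$ shows that $R(\lambda)=\bigoplus_\mu R_\mu$. Under (H) alone, we take this as the meaning of the boundary value.

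## 3. No well: proof of part 1

With two ends, translate $x$ so that $A$ attains its minimum at $0$. This preserves (H). In both cases the absence of wells now gives
$$xA'(x)\ge0.$$
Indeed, if $0<x<y$ and $A(x)>A(y)$, then $x$, $y$ and a point close to $0$ form a well. The same applies on the negative side.

Fix $L\ge1$ and $0<\varepsilon\le1$. Let $K=I\cap(-L,L)$, and let $\|\cdot\|$ be the norm of $L^2(K,w\,dx)$. It suffices to prove
$$\|u\|\le C\lambda^\varepsilon\|f\|\qquad\text{for }u=R_\mu f,\quad f\in C_c^\infty(K),\quad\lambda\ge1,\quad\mu\ge0.\tag{5}$$
All constants $C,c>0$ below are independent of $\lambda$, $\mu$ and $f$.

Let $p=2+2(n-1)C_1$, with $C_1$ from (H). Fix an integer $N\ge\max\{3,2p/\varepsilon\}$ and set
$$M=2+\mu^{2/N},\qquad D=M^p\le C(1+\mu)^\varepsilon .$$

### Three zones

We work on $x>0$. If there are two ends, every definition and estimate is repeated on $x<0$ by reflection.

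On $x>0$, both $w$ and $q$ are nondecreasing, $q\le\lambda^2$, and $q\to\lambda^2$ at infinity. Write $k=\sqrt q$ where $q>0$. There are unique points $0<x_0<x_1$ such that
$$x_0^2\,q(x_0)=\tfrac18,\qquad (x_1-x_0)\,k(x_1)=M^2 .$$
Subscripts $0$ and $1$ on $q,k,w$ denote values at these points. Since $k_1\ge k_0\ge1/(3x_0)$, we have $x_1\le4M^2x_0$. Integrating $w'/w\le(n-1)C_1/x$ therefore gives
$$M^2w_1/w_0\le CD.\tag{6}$$

On $[x_0,\infty)$ put $\kappa=\max\{k,k_1\}$. Let $T$ be an upper bound for $\int_{K\cap[x_0,\infty)}\kappa^{-1}dx$ and for its mirror image. Since $\kappa\ge1/(3x)$, we can take $T=2L^2$. Define $B\ge 0$ by
$$B^2=\|f\|\|u\|+T\|f\|^2.$$
By (4) and the Cauchy–Schwarz inequality,
$$\lambda|c_+|^2\le B^2,\qquad\int_{x_0}^\infty\sqrt{w/\kappa}\,|f|\,dx\le B.\tag{7}$$

We will bound $u$ in terms of $B$ on $[x_1,\infty)$, then on $[x_0,x_1]$, then on $(0,x_0]$. The higher derivatives of $A$ enter only through the following lemma.

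**Lemma 2.** *For $x>x_0$ put $\ell=\ell(x)=(x-x_0)/M$. Then*
$$\ell|q'(x)|+\ell^2|q''(x)|\le Cq(x).$$

*Proof.* The interval $[x-\ell,x]$ lies in $[x_0,x]\cap[x/2,x]$. On it, $0<q\le q(x)$ by monotonicity, and $|q^{(N)}|\le C\mu^2x^{-N-2}$ by (H) and (2). Consider the Taylor polynomial of degree $N-1$ of $t\mapsto q(x-t\ell)$ at $t=0$. On $[0,1]$ its absolute value is at most
$$q(x)+C\ell^N\mu^2x^{-N-2}\le q(x)+C\mu^2M^{-N}x^{-2}\le Cq(x),$$
because $\mu^2\le M^N$ and $x^{-2}\le8q_0\le8q(x)$. All norms on the polynomials of degree less than $N$ are equivalent, so each coefficient is $O(q(x))$. ∎

### Step 1. The outer zone $x\ge x_1$

Let $a=(wk)^{-1/2}=w^{-1/2}q^{-1/4}$. Lemma 2, (2) and $\ell\le x$ give
$$\ell|a'|+\ell^2|a''|\le Ca,\qquad \ell|w'|\le Cw.$$
Hence $|a(wa')'|\le C/(k\ell^2)$, and the choice of $x_1$ gives
$$\int_{x_1}^\infty|a(wa')'|\,dx\le\frac{CM^2}{k_1}\int_{x_1}^\infty\frac{dx}{(x-x_0)^2}=C.\tag{8}$$

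Set $Z=(Z_1,Z_2)=\big(u/a,\ w(au'-a'u)\big)$. Equation (1) becomes
$$Z_1'=kZ_2,\qquad Z_2'=-kZ_1-a(wa')'Z_1-awf.$$
The terms containing $k$ cancel in $(|Z|^2)'$. So, almost everywhere,
$$\big||Z|'\big|\le|a(wa')'|\,|Z|+\sqrt{w/k}\,|f|.$$
At infinity $k\to\lambda$ and $a'/a\to0$, so (3) gives $|Z|^2\to2\lambda|c_+|^2$. Gronwall's inequality from infinity, with (7) and (8), yields $|Z|\le CB$ on $[x_1,\infty)$.

Now $u=aZ_1$ and $u'=kaZ_2+a'Z_1$. Also $|a'|\le Cka$, because $k\ell\ge M$ in this zone. Therefore
$$w\big(k|u|^2+k^{-1}|u'|^2\big)\le CB^2\qquad(x\ge x_1).\tag{9}$$

### Step 2. The middle zone $x_0\le x\le x_1$

Let $E=|wu'|^2+w^2q|u|^2$. Here $w^2q$ is positive and nondecreasing, so (1) gives
$$E'=(w^2q)'|u|^2-2w^2\operatorname{Re}(f\bar u')\ge-2w|f|\sqrt E.$$
Integrating, and using (9), (7) and $w\le w_1$, we get
$$w|u'|\le\sqrt E\le\sqrt{E(x_1)}+\int_{x_0}^{x_1}w|f|\,dx\le C\sqrt{w_1k_1}\,B.$$
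The zone has length $M^2/k_1$. So by (9) and (6), throughout the zone,
$$|u|+\frac{|u'|}{k_1}\le|u(x_1)|+\frac{CM^2}{k_1}\cdot\frac{\sqrt{w_1k_1}\,B}{w_0}\le\frac{CDB}{\sqrt{w_1k_1}}.$$
Together with (9), this proves
$$w\big(\kappa|u|^2+\kappa^{-1}|u'|^2\big)\le CD^2B^2\qquad(x\ge x_0).\tag{10}$$
In particular,
$$\int_{K\cap[x_0,\infty)}|u|^2w\,dx\le CD^2TB^2.\tag{11}$$

### Step 3. The inner zone $0<x\le x_0$

For a Lipschitz function $\beta\ge0$ with $\beta(0)=0$, let $S=w(\operatorname{Re}\bar uu'+\beta|u|^2)$. By (1),
$$S'=w|u'+\beta u|^2+\beta w'|u|^2+(\beta'-\beta^2-q)w|u|^2-w\operatorname{Re}f\bar u.$$
The first two terms are nonnegative, so
$$\int_0^{x_0}(\beta'-\beta^2-q)|u|^2w\,dx\le S(x_0)-S(0+)+B^2.\tag{12}$$

Take $\beta=x/(2x_0^2)$. Then $\beta'-\beta^2\ge1/(4x_0^2)=2q_0$. Moreover $S(x_0)\le CD^2B^2$, by (10) and $1/x_0\le3k_1$.

With one end, $S(0+)=0$. With two ends, $S(0+)=w(0)\operatorname{Re}(\bar uu')(0)$ changes sign under reflection, so it cancels when we add (12) to its mirror image. Since $2q_0-q\ge q_0>0$ in the inner zone, we obtain on each side
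$$\int_0^{x_0}(2q_0-q)|u|^2w\,dx\le CD^2B^2.\tag{13}$$

### Conclusion

Let $A_K=\sup_KA$.

*Suppose $\mu\ge2A_K\lambda$.* Then $-q\ge c\mu^2$ on $K$. So $K$ is covered by the inner zones, and we may take $T=0$. Now (13) gives $\mu^2\|u\|^2\le CD^2\|f\|\|u\|$. Hence
$$\|u\|\le C\mu^{\varepsilon-2}\|f\|\le C\lambda^{\varepsilon-2}\|f\|.\tag{14}$$

*Suppose $\mu\le2A_K\lambda$.* Fix $L'\ge L$ such that $A\ge3A_K$ for $|x|\ge L'$. There $q\ge\lambda^2/2\ge1/2$, so $x_0<L'$ and $q_0\ge c$. Adding (11) and (13), with $T=2L^2$, gives
$$\|u\|^2\le CD^2\big(\|f\|\|u\|+\|f\|^2\big).$$
Thus $\|u\|\le CD^2\|f\|\le C\lambda^{2\varepsilon}\|f\|$.

Since $\varepsilon$ was arbitrary, (5) follows. This proves part 1. ∎

## 4. A well: proof of part 2

Let $J=[y_1,y_3]$, $V=A^{-2}$ and $V_*=\min_JV>0$. At both endpoints of $J$ we have $V>V_*$. So we can choose $\gamma>0$ and a smooth $\psi:J\to[0,1]$ such that $\psi=1$ on a relatively open neighbourhood $U$ of the endpoints, and $V\ge V_*+3\gamma$ on $\operatorname{supp}\psi$. Choose $\theta>0$ with $\theta^2\psi'^2\le\gamma$.

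Let $\mu^2\to\infty$ through the eigenvalues of $-\Delta_\Omega$. Let $\lambda^2$ be the lowest Dirichlet eigenvalue of $P_\mu$ on $J$, and let $v$ be a real eigenfunction normalized in $L^2(J,w\,dx)$.

We have $\lambda^2\ge\mu^2V_*$. Testing the Rayleigh quotient on fixed functions supported near a minimum of $V$ then shows that $\lambda^2/\mu^2\to V_*$. Hence $-q\ge2\gamma\mu^2$ on $\operatorname{supp}\psi$ for large $\mu$.

Put $h=e^{\theta\mu\psi}v$. Multiplying $(wv')'+wqv=0$ by $e^{2\theta\mu\psi}v$ and integrating gives
$$\int_J\big(h'^2-(q+\theta^2\mu^2\psi'^2)h^2\big)w\,dx=0.$$
Off $\operatorname{supp}\psi$ we have $h=v$ and $q\le\lambda^2$. Therefore
$$\int_Jh'^2w\,dx+\gamma\mu^2\int_{\operatorname{supp}\psi}h^2w\,dx\le\lambda^2 .$$
On $U$ we have $h=e^{\theta\mu}v$, so $\|v\|_{H^1(U)}\le C\mu e^{-\theta\mu}$.

Fix $\zeta\in C_c^\infty((y_1,y_3))$ equal to $1$ near $J\setminus U$, and put $u=\zeta v$. Its norm in $L^2(w\,dx)$ tends to $1$. On the other hand,
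$$f=(P_\mu-\lambda^2)u=-2\zeta'v'-w^{-1}(w\zeta')'v$$
has norm $O(\mu e^{-\theta\mu})$. Since $u$ has compact support, the uniqueness statement of Section 2 gives $u=R_\mu f$.

Take $\varphi=\varphi(x)\in C_c^\infty(I)$ equal to $1$ on $J$. For large $\mu$,
$$\|\varphi R(\lambda)\varphi\|\ge c\mu^{-1}e^{\theta\mu}\ge e^{c'\lambda}$$
with $c'>0$. This completes the proof of Theorem 1. ∎

## 5. Complement: the analytic case

This section is not needed for Theorem 1.

**Corollary 3.** *Assume* (H) *and that $X$ has no well. Suppose that for some integer $m\ge2$ every zero of $A'$ has order at most $m-1$. Then for every $\varphi$ as in part 1 of Theorem 1 and every $\varepsilon>0$,*
$$\|\varphi R(\lambda)\varphi\|\le C\lambda^{-4/(m+2)+\varepsilon}\qquad(\lambda\ge1).$$

If $A$ is analytic and the ends are short range, then $A'$ has finitely many zeros, each of finite order. So Corollary 3 and part 2 of Theorem 1 contain [Ch, Corollary 1.2]. Up to $\varepsilon$, the exponent is the sharp one found for the models of [CW, CMe].

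*Proof.* We keep the notation of Section 3. By (14) we may assume $\mu\le2A_K\lambda$, so that $x_0<L'$. Put $r=\lambda^{-2/(m+2)}\le1$.

On $[0,L'+1]$ the function $A'\ge0$ has finitely many zeros, each of order at most $m-1$. Integrating it gives $|A(x)-A(y)|\ge c|x-y|^m$ there. We also have
$$q-q_0=(\lambda^2-q_0)\big(1-A(x_0)^2/A^2\big),$$
and one of $q_0$ and $\lambda^2-q_0$ is at least $\lambda^2/2$. Hence
$$q_0+|q-q_0|\ge c\lambda^2|x-x_0|^m=cr^{-2}\big(|x-x_0|/r\big)^m\qquad(0<x\le L'+1).\tag{15}$$
The left side equals $q$ for $x\ge x_0$, and $2q_0-q$ for $x\le x_0$.

*A smaller $T$.* If $x_1-x_0\le r$, then $k_1\ge M^2/r$. Otherwise $k_1\ge k(x_0+r)\ge c/r$ by (15). In both cases $k_1\ge c/r$. With (15), this gives $\kappa\ge cr^{-1}(1+(x-x_0)/r)$ on $K\cap[x_0,\infty)$. So we may take $T=Cr^2\log(2\lambda)$.

*A better inner estimate.* We arrange that $\beta'-\beta^2-q\ge cr^{-2}$ in (12). If $x_0\le2r$, the previous $\beta$ does this, since $q_0\ge1/(32r^2)$. If $x_0>2r$, take
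$$\beta=\frac{x}{2x_0^2}+\frac{(x-x_0+r)_+}{4r^2}.$$
On $(0,x_0-r)$ the required bound follows from (15). On $(x_0-r,x_0)$ both summands are at most $1/(4r)$, so the new summand increases $\beta'-\beta^2$ by at least $(\frac14-\frac3{16})r^{-2}$. Since $k_1\ge c/r$, (10) still gives $S(x_0)\le CD^2B^2$. Step 3 now yields
$$\int_0^{x_0}|u|^2w\,dx\le CD^2r^2B^2.$$

Adding (11), we get $\|u\|^2\le CD^2T(\|f\|\|u\|+T\|f\|^2)$. Hence
$$\|u\|\le CD^2T\|f\|\le C\lambda^{2\varepsilon-4/(m+2)}\log(2\lambda)\,\|f\|.$$
Since $\varepsilon$ was arbitrary, the corollary follows. ∎
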